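\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\textsf{\upshape FO}}
\newcommand{\FOM}{\textsf{\upshape FO+Mod\,2}}
\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\DynFOM}{\textsf{\upshape DynFO+Mod\,2}}
\newcommand{\AC}{\textsf{\upshape AC}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}

\title{Dynamic complexity of Reachability:\\ Polylogarithmic changes without updating weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Datta, Kumar, Mukherjee, Tawari, Vortmeier and Zeume proved that reachability can be maintained under changes of polylogarithmic size in three situations. First-order updates suffice if edges are only inserted, and also if the graph is undirected. First-order updates with parity quantifiers suffice for classes of directed graphs whose non-zero circulation weights can be computed efficiently in parallel.

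We give short proofs of these results at full strength. For the third result, we remove all recently affected nodes, decide reachability in the remaining graph from small minors of precomputed matrices, and put the nodes back by a small transitive closure. Inserted edges never receive weights, and no matrix inverse is ever updated. The same approach shows that parity quantifiers are unnecessary for graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

Consider a graph on $n$ nodes in which polylogarithmically many edges are inserted and deleted at a time. How much machinery does it take to keep its transitive closure up to date with first-order formulas?

The class $\DynFO$ of Patnaik and Immerman \cite{PI97} contains the queries that such formulas can maintain with the help of auxiliary relations. Directed reachability is in $\DynFO$ under changes of single edges \cite{DKMSZ18} and, given built-in arithmetic, under changes of size $O(\log n/\log\log n)$ \cite{DMVZ18}. Datta, Kumar, Mukherjee, Tawari, Vortmeier and Zeume \cite{DKMTVZ20} showed that changes of more than polylogarithmic size cannot be handled, even with parity quantifiers. Their two main theorems reach this limit.

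\begin{maintheorem}\label{main:one}
For every constant $c$, the class $\DynFO(\leq,+,\times)$ contains
\begin{itemize}
\item directed reachability under insertions of $\log^c n$ edges, and
\item undirected reachability under insertions and deletions of $\log^c n$ edges.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{main:two}
Let $\calG$ be a class of directed graphs for which polynomially bounded, skew-symmetric weights with non-zero circulation are computable in $\AC$. For every constant $c$, reachability on $\calG$ is in $\DynFOM(\leq,+,\times)$ under insertions and deletions of $\log^c n$ edges.
\end{maintheorem}

Planar graphs form one such class \cite{TV12}. In this paper we give simpler proofs of both theorems, using no lemma of \cite{DKMTVZ20} as a black box.

Most of the work in \cite{DKMTVZ20} goes into the second theorem. The given weights make lightest paths unique, so that counting walks modulo~$2$ detects reachability, an idea used earlier in \cite{DHK14}. Insertions destroy this uniqueness. The original proof restores it by constructing weights for the new edges, using graphs with real and fictitious edges and an iterated hashing scheme based on \cite{KT16,FKS84}. It then updates a truncated power series inverse by the Sherman--Morrison--Woodbury identity, with the arithmetic of \cite{HV06}. Later work extends this scheme to distances and matchings \cite{DGJMST22}. The parity quantifiers and the weights can both be avoided if updates may have depth $O(\log\log n)$ \cite{DKMTVZ24}.

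Our proof rests on two observations. Let $G$ be a slightly outdated version of the current graph $G'$, and let $X$ contain the endpoints of all edges changed since then.
\begin{enumerate}
\item \emph{New edges need no weights.} We have $G'-X=G-X$, and the old weights work for this subgraph of $G$. Reachability in $G'$ is first-order definable from reachability in $G'-X$, because $X$ has polylogarithmic size.
\item \emph{No inverse has to be updated.} Whether $s$ reaches $t$ in $G-X$ can be read off the inverse that was computed for $G$. It depends only on whether the submatrix with rows $X\cup\{s\}$ and columns $X\cup\{t\}$ is singular.
\end{enumerate}
Thus the weight construction, the inverse update and the arithmetic on long polynomials all disappear. For undirected graphs, working with an outdated graph likewise removes the need to merge, repair and re-root spanning trees. As a by-product, we show that reachability on graphs of bounded treewidth is in $\DynFO(\leq,+,\times)$ under changes of polylogarithmic size, which was asked in \cite{DKMTVZ20}.

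Several ingredients are known. Computing on a structure of polylogarithmic size is a technique of \cite{DKMTVZ20}, and our proof for insertions is theirs. The block argument behind it goes back to Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep70}. Lemma~\ref{lem:delay} is a variant of the Muddling Lemma \cite{DMSVZ19} in the one-step form of \cite{DKMTVZ20}. Handling deletions first and insertions by a small auxiliary graph is familiar from connectivity oracles \cite{HN16}, and so is cutting a fixed spanning forest into pieces \cite{PT07}. The closest relative of the second observation is the randomized reachability oracle of van den Brand and Saranurak \cite{BS19}, which follows Sankowski \cite{San04} and also reads a small part of a precomputed inverse. The linear algebra we use is due to Jacobi and to Chistov \cite{Chi85}. Our contribution is the way these ingredients are combined.

\paragraph{Outline.}
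Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:tools} provides the common tools. Main Theorem~\ref{main:one} is proved in Section~\ref{sec:fo}. Main Theorem~\ref{main:two} and the result on bounded treewidth are proved in Section~\ref{sec:mod}.

\section{The dynamic setting}\label{sec:setting}

We use the framework of \cite{DKMTVZ20}. Graphs have the node set $V=\{0,\dots,n-1\}$, and formulas may use $\leq$, $+$ and $\times$ on $V$. From now on we omit these symbols from the names of logics and classes. The logic $\FOM$ extends $\FO$ by a quantifier stating that the number of witnesses is odd.

We write $\Reach(G)$ for the reflexive and transitive closure of the edge relation of $G$, and $G-X$ for the subgraph induced by $V\setminus X$. Loops do not affect reachability and are ignored. A number or a set is \emph{small} if it, or its size, is at most $\log^d n$ for a constant $d$. Formulas may depend on $d$. They may also have further free variables, so that one formula treats polynomially many instances at once. We assume that $n$ exceeds a suitable constant, since on smaller domains a fixed formula defines $\Reach(G)$ directly.

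\paragraph{Changes and dynamic programs.}
The graph $G_0$ has no edges. A \emph{change of size $k$} turns $G_{\tau-1}$ into $G_\tau$ by inserting and deleting at most $k$ edges in total. A \emph{dynamic program} has finitely many auxiliary relations over $V$, which are initially empty. After each change, every one of them is redefined by a fixed formula from the new graph and the old auxiliary relations. By keeping a copy of the graph, the program knows which edges have changed.

Reachability on a class $\calG$ is in $\DynFO$ if some program with $\FO$ formulas stores $\Reach(G_\tau)$ at every time $\tau\geq 1$, provided that $G_1,G_2,\ldots\in\calG$. The class $\DynFOM$ is defined in the same way with $\FOM$ formulas.

\paragraph{Standard facts.}
We rely on the following.
\begin{itemize}
\item[(F1)] Polynomially bounded numbers can be encoded by tuples over $V$. Their arithmetic and their binary digits are $\FO$-definable \cite{Imm99}.
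\item[(F2)] The size of a small set is $\FO$-definable \cite{DLM07}. By counting smaller elements, we can therefore number the elements of a small set $X$ by $0,\dots,|X|-1$ in $\FO$.
\item[(F3)] $\AC$ is the class of functions computed by uniform Boolean circuits of polynomial size and polylogarithmic depth. We may assume that the gates are named by tuples over $V$, and that their types and wires are $\FO$-definable. The class is closed under composition and contains all logspace functions as well as $\Reach$ \cite{Imm99}. It also contains determinants, and hence inverses, of matrices over $\F_2$ \cite{Ber84}.
\end{itemize}

\section{Techniques and Tools}\label{sec:tools}

Our first tool multiplies small matrices, which are given as relations on indices.

\begin{lemma}\label{lem:product}
Let $M_1,\dots,M_r$ be $m\times m$ matrices with entries in $\{0,1\}$, where $r$ and $m$ are small. Their Boolean product is $\FO$-definable, and their product over $\F_2$ is $\FOM$-definable.
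\end{lemma}

\begin{proof}
Let $r,m\leq\log^d n$ and $h=\lceil\sqrt{\log n}\,\rceil$. The entry $(a_0,a_h)$ of $M_{j+1}\cdots M_{j+h}$ is the disjunction, respectively the sum modulo~$2$, of
\[
\bigwedge_{i=1}^{h} M_{j+i}(a_{i-1},a_i)
\]
over all sequences $a_1,\dots,a_{h-1}$ of indices. Written with $\lceil\log m\rceil$ bits per index, such a sequence has $O(\sqrt{\log n}\,\log\log n)$ bits. It is therefore encoded by exactly one element of $V$, and by (F1) the entry is defined with one existential or one parity quantifier over these codes.

So one formula replaces each block of $h$ consecutive factors by its product, where the last block is padded with identity matrices. As $r\leq h^{2d}$, nesting this formula $2d$ times leaves a single matrix.
\end{proof}

For a binary relation $R$ and a set $X\subseteq V$, let $R^X$ consist of all pairs $(s,t)$ joined by an $R$-path, possibly of length $0$, whose inner nodes all lie in $X$.

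\begin{corollary}\label{cor:closure}
If $X$ is small, then $R^X$ is $\FO$-definable from $R$ and $X$.
\end{corollary}

\begin{proof}
Number $X$ using (F2). Take the adjacency matrix of $R$ restricted to $X$ and put ones on its diagonal. Its $|X|$-th Boolean power is the reflexive and transitive closure $R^*$ of this restriction, and is definable by Lemma~\ref{lem:product}. Now $R^X(s,t)$ is defined by
\[
s=t\ \vee\ R(s,t)\ \vee\ \exists u,v\in X\,\big(R(s,u)\wedge R^*(u,v)\wedge R(v,t)\big).\qedhere
\]
\end{proof}

In particular, a small set of nodes can be put back into a graph.

\begin{corollary}\label{cor:putback}
If $X$ is small, then $\Reach(G)$ is $\FO$-definable from $G$, $X$ and $\Reach(G-X)$.
\end{corollary}

\begin{proof}
Let $R(u,v)$ hold if $(u,v)$ is an edge, or if there are edges $(u,u')$ and $(v',v)$ with $(u',v')\in\Reach(G-X)$. Then $R\subseteq\Reach(G)$, and $R$ contains the end nodes of every non-empty path that has no inner node in $X$. Cutting an arbitrary path at its nodes from $X$ shows that $\Reach(G)=R^X$.
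\end{proof}

Our second tool turns maintenance into a static problem. Call $G'$ an \emph{$X$-variant} of $G$ if every edge that belongs to just one of the two graphs has both endpoints in $X$.

\begin{lemma}\label{lem:delay}
Let $L$ be $\FO$ or $\FOM$, let $\calG$ be a class of graphs, and let $P$ be an $\AC$-computable function from graphs to tuples of relations over $V$. Suppose that $\Reach(G')$ is $L$-definable from $P(G)$, $G'$ and $X$ whenever $G,G'\in\calG$, the set $X$ is small, and $G'$ is an $X$-variant of $G$. Then reachability on $\calG$ is in $\textsf{\upshape Dyn}L$ under changes of size $\log^c n$, for every $c$.
\end{lemma}

\begin{proof}
We run the circuit for $P$ as a pipeline. Let $D$ be a power of $\lceil\log n\rceil$ that bounds its depth. The program stores rows $0,\dots,D$, where row $i$ consists of one bit per gate and a set $X_i$ of nodes. After a change, all rows are updated simultaneously.
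\begin{itemize}
\item In row $0$, the input gates (including constants) receive their values for the current graph. The set $X_0$ stays empty.
\item In row $i+1$, the input gates copy their bits from the old row $i$. Every other gate is evaluated on the bits that its predecessors have in the old row $i$. The set $X_{i+1}$ becomes the old $X_i$ together with the endpoints of the edges just changed.
\end{itemize}
These updates are first-order by (F3). By induction on $i$, two statements hold at time $\tau$. The set $X_i$ consists of the endpoints of the edges changed in the last $\min(i,\tau)$ steps. If $\tau>i$, then every gate of depth at most $i$ carries in row $i$ its value on input $G_{\tau-i}$.

Let $X=X_D$. This set has at most $2D\log^c n$ elements, so it is small. The program tests whether all edges of $G_\tau=(V,E)$ have both endpoints in $X$. If so, then $\Reach(G_\tau)=E^X$, and Corollary~\ref{cor:closure} applies. If not, then $\tau>D$. In this case row $D$ contains $P(G_{\tau-D})$, and $G_\tau$ is an $X$-variant of $G_{\tau-D}$, so the assumed formula defines $\Reach(G_\tau)$.
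\end{proof}

\section{Handling Polylog Changes with $\DynFO$}\label{sec:fo}

We now prove the two parts of Main Theorem~\ref{main:one}. Each time we define a relation $R$ such that $R^X$ is the reachability relation of the current graph.

\begin{theorem}\label{thm:insert}
For every $c$, directed reachability is in $\DynFO$ under insertions of size $\log^c n$.
\end{theorem}

\begin{proof}
The program stores the reachability relation. Let $R$ be the union of the stored relation and the inserted edges, and let $X$ be the set of endpoints of these edges. Every path in the new graph splits, at nodes of $X$, into inserted edges and non-empty paths of the old graph. So the new reachability relation is $R^X$, and Corollary~\ref{cor:closure} applies.
\end{proof}

\begin{theorem}\label{thm:undirected}
For every $c$, undirected reachability is in $\DynFO$ under changes of size $\log^c n$.
\end{theorem}

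\begin{proof}
We apply Lemma~\ref{lem:delay}. Let $T$ be the spanning forest of $G$ that contains an edge exactly if its endpoints are not connected by lexicographically smaller edges. Let $P(G)$ consist of $T$, $\Reach(T)$, and $\Reach(T-e)$ for all edges $e$ of $T$. This requires two rounds of parallel reachability tests, so $P$ is in $\AC$.

Let $G'$ be an $X$-variant of $G$. Remove from $T$ all edges that are missing in $G'$, and call the resulting components \emph{pieces}. Write $u\sim v$ if $u$ and $v$ lie in the same piece. Paths in a forest are unique, so $u\sim v$ holds exactly if $(u,v)$ is in $\Reach(T)$ and in $\Reach(T-e)$ for every removed edge $e$. This is a first-order condition. Let $R(u,v)$ hold if $u\sim v$, or if an edge of $G'$ joins the pieces of $u$ and $v$. Clearly $R\subseteq\Reach(G')$.

If a piece contains no node of $X$, then no edge incident to it has changed. Such a piece is a whole tree of $T$, hence a component of $G$, and hence a component of $G'$. Therefore a path in $G'$ either stays inside one piece or visits only pieces that meet $X$. Choosing a node of $X$ in each intermediate piece shows that $\Reach(G')=R^X$, and Corollary~\ref{cor:closure} applies.
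\end{proof}

\section{Handling Polylog Changes with $\DynFOM$}\label{sec:mod}

By Lemma~\ref{lem:delay} and Corollary~\ref{cor:putback}, it is enough to preprocess a graph $G$ so that $\Reach(G-X)$ becomes definable for all small sets $X$. We first recall what the weights provide.

\subsection{Isolating weights from non-zero circulation}

The \emph{bidirected extension} of $G$ contains $(u,v)$ and $(v,u)$ for each edge $(u,v)$ of $G$. An integer weight function $w$ on it is \emph{skew-symmetric} if $w(u,v)=-w(v,u)$. It has \emph{non-zero circulation} if each simple cycle of the bidirected extension has non-zero total weight. Cycles have at least three nodes here, as a walk $u,v,u$ always has weight zero.

Let $w$ be skew-symmetric with non-zero circulation, and let $|w(e)|\leq b$ for all $e$. For the edges of $G$ put
\[
w^+(e)=w(e)+nb+1 .
\]
These weights are positive and at most $W=(n+1)b+1$. The next lemma is well known, see \cite{BTV09,DKMTVZ20}.

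\begin{lemma}\label{lem:isolate}
If $s$ reaches $t$ in a subgraph $H$ of $G$, then $H$ has exactly one $s$-$t$-walk of minimal weight under $w^+$.
\end{lemma}

\begin{proof}
Lightest walks are simple paths, since the weights are positive. Suppose that $H$ has two different lightest $s$-$t$-paths $\rho_1$ and $\rho_2$, and choose $s$ and $t$ so that their weight is minimal. The paths share no inner node $v$. Otherwise their parts before $v$ would coincide by minimality, and so would their parts after $v$.

Hence $\rho_1$ followed by the reverse of $\rho_2$ is a simple cycle with at least three nodes, and so $0<|w(\rho_1)-w(\rho_2)|\leq nb$. As $w^+$ and $w$ agree modulo $nb+1$, we get $w^+(\rho_1)\neq w^+(\rho_2)$, a contradiction.
\end{proof}

\subsection{Maintaining Reachability with small minors}

The following theorem is Main Theorem~\ref{main:two}.

\begin{theorem}\label{thm:mod}
Suppose that polynomially bounded, skew-symmetric weights with non-zero circulation are computable in $\AC$ for the graphs in $\calG$. Then, for every $c$, reachability on $\calG$ is in $\DynFOM$ under changes of size $\log^c n$.
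\end{theorem}

The proof uses two lemmas, which we establish afterwards. The first expresses reachability in $G-X$ by a small determinant, and the second evaluates that determinant.

Let $A$ be the $n\times n$ matrix over $\F_2[x]$ whose entry $(u,v)$ is $x^{w^+(u,v)}$ if $(u,v)$ is an edge of $G$, and $0$ otherwise. Let $B=I+A$, and let $B(\alpha)$ be the result of substituting $\alpha$ for $x$. We write $M[S,T]$ for the submatrix of $M$ with rows $S$ and columns $T$.

\begin{lemma}\label{lem:minor}
Let $K$ be a field of characteristic $2$ with more than $2nW$ elements, let $X\subseteq V$, and let $s,t\notin X$. Then $s$ reaches $t$ in $G-X$ if and only if there is an $\alpha\in K$ such that $B(\alpha)$ is invertible and
\[
B(\alpha)^{-1}\big[X\cup\{s\},\,X\cup\{t\}\big]
\]
is non-singular.
\end{lemma}

\begin{lemma}\label{lem:det}
The determinant of a square matrix over $\F_2$ of small dimension is $\FOM$-definable.
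\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:mod}).]
We apply Lemma~\ref{lem:delay} and begin by defining $P(G)$.

Compute $w$ and $w^+$, where $b$ is the polynomial bound on the weights. Let $\ell$ be minimal with $2^\ell>2nW$, so that $\ell=O(\log n)$. Let $K$ be the field with $2^\ell$ elements given by the first irreducible polynomial of degree $\ell$ over $\F_2$. Logarithmic space suffices to find this polynomial by exhaustive search, and to compute the entries of $B(\alpha)$ from $w^+$ for each of the polynomially many $\alpha\in K$.

Identify $K$ with $\F_2^\ell$. The \emph{binary form} of a matrix over $K$ replaces each entry $\beta$ by the $\ell\times\ell$ matrix over $\F_2$ of multiplication with $\beta$. Both matrices describe the same map, so passing to the binary form preserves singularity, non-singularity and inverses. Let $P(G)$ list all $\alpha\in K$ for which $B(\alpha)$ is invertible, each with the binary form of $B(\alpha)^{-1}$. By (F3), $P$ is in $\AC$.

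Now let $X$ be small, let $G'$ be an $X$-variant of $G$, and let $s,t\notin X$. The binary form of the submatrix in Lemma~\ref{lem:minor} consists of blocks stored in $P(G)$. It has the small dimension $(|X|+1)\ell$, and its rows and columns can be numbered by (F2). An existential quantifier for $\alpha$, followed by the formula of Lemma~\ref{lem:det}, therefore defines $\Reach(G-X)$. Since $G-X=G'-X$, Corollary~\ref{cor:putback} yields $\Reach(G')$.
\end{proof}

It remains to prove the two lemmas. All signs can be ignored in characteristic~$2$.

\begin{proof}[Proof (of Lemma~\ref{lem:minor}).]
Let $U=V\setminus X$ and $f=\det B[U\setminus\{t\},U\setminus\{s\}]\in\F_2[x]$. All entries of $A$ are divisible by $x$. So $B[U,U]$ is invertible over the formal power series $\F_2[[x]]$, with inverse $\sum_{i\geq0}A[U,U]^i$. Cramer's rule for the entry $(s,t)$ of this inverse gives
\[
\frac{f}{\det B[U,U]}=\sum_{\rho}x^{w^+(\rho)},
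\]
where $\rho$ ranges over the $s$-$t$-walks in $G-X$. If there is no such walk, the sum is $0$. If there is one, then by Lemma~\ref{lem:isolate} the term of the lightest walk is not cancelled. Thus $s$ reaches $t$ in $G-X$ exactly if $f\neq0$.

The polynomial $\det B$ has constant term $1$, and $f\cdot\det B$ has degree at most $2nW<|K|$. Hence $f\neq 0$ exactly if there is an $\alpha\in K$ with $\det B(\alpha)\neq0$ and $f(\alpha)\neq0$.

Finally, let $B(\alpha)$ be invertible with inverse $C$. Consider the pairs of vectors $y,z\in K^V$ such that
\[
z=Cy,\qquad y\text{ vanishes on }U\setminus\{t\},\qquad z\text{ vanishes on }X\cup\{s\}.
\]
The vectors $y$ that occur form the kernel of $C[X\cup\{s\},X\cup\{t\}]$, padded with zeros. As $y=B(\alpha)z$, the vectors $z$ that occur likewise form the kernel of $B(\alpha)[U\setminus\{t\},U\setminus\{s\}]$. The two kernels are isomorphic, so the first of these submatrices is non-singular exactly if $f(\alpha)\neq0$.
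\end{proof}

The last step is the case of Jacobi's theorem on complementary minors that we need. The next proof follows Chistov's method \cite{Chi85}.

\begin{proof}[Proof (of Lemma~\ref{lem:det}).]
Let $M$ be an $m\times m$ matrix and let $M_j$ be its upper left $j\times j$ submatrix. Put $d_j=\det(I+xM_j)$ and $d_0=1$. Then $\det M$ is the coefficient of $x^m$ in $d_m$. Cramer's rule for the entry $(j,j)$ of $(I+xM_j)^{-1}$ gives
\[
g_j:=\frac{d_{j-1}}{d_j}=\sum_{i\geq0}(M_j^i)_{jj}\,x^i\ \in\F_2[[x]] .
\]
The product $g=g_1\cdots g_m$ telescopes to $1/d_m$. Let $q$ be the power of two with $m<q\leq2m$. In characteristic $2$ we have $g(x)^q=g(x^q)\equiv1\pmod{x^q}$, and therefore
\[
d_m\equiv(g_1\cdots g_m)^{q-1}\pmod{x^q}.
\]
By Lemma~\ref{lem:product}, the first $q$ coefficients of every $g_j$ are definable. Multiplication with $g_j$ is a linear map on $\F_2[x]/(x^q)$. Its $q\times q$ matrix has as entry $(a,a')$ the coefficient of $x^{a-a'}$ in $g_j$, for $0\leq a,a'<q$. So $\det M$ is the entry $(m,0)$ of a product of $m(q-1)$ definable matrices of dimension $q$. A second application of Lemma~\ref{lem:product} defines it.
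\end{proof}

\subsection{Avoiding weights for bounded-treewidth graphs}

In \cite{DKMTVZ20}, graphs of bounded treewidth are handled by constructing non-zero circulation weights for them. Our tools give a stronger dynamic result directly. This subsection is not needed for the main theorems.

A \emph{tree decomposition} of $G$ is a rooted tree whose vertices carry sets of nodes, called bags. The bags containing any given node form a non-empty subtree, and the endpoints of each edge occur together in some bag. The \emph{treewidth} of $G$ is the least $k$ for which bags of size at most $k+1$ suffice. For graphs of bounded treewidth, a tree decomposition with bags of constant size and depth $O(\log n)$ is computable in logarithmic space \cite{EJT10}.

\begin{theorem}\label{thm:tw}
For all $k$ and $c$, reachability on directed graphs of treewidth at most $k$ is in $\DynFO$ under changes of size $\log^c n$.
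\end{theorem}

\begin{proof}
Compute such a decomposition of $G$. Write $i\preceq j$ if the tree vertex $i$ equals $j$ or is an ancestor of $j$. Let $\tp(v)$ be the highest tree vertex whose bag contains $v$, and let $V_i=\{v\mid i\preceq\tp(v)\}$. Let $P(G)$ consist of $\preceq$, $\tp$, and the reachability relations of all induced subgraphs $G[V_i]$. By (F3), $P$ is in $\AC$.

Let $X$ be small and let $G'$ be an $X$-variant of $G$. Define
\[
Y=\{v\mid \tp(v)\preceq\tp(u)\text{ for some }u\in X\}.
\]
This set contains $X$ and has $O(|X|\log n)$ elements. We claim that $\Reach(G-Y)$ is the union of the relations $\Reach(G[V_i])$ over all $i$ with $V_i\cap Y=\emptyset$.

Each of these relations is clearly contained in $\Reach(G-Y)$. Conversely, consider a path in $G-Y$. Adjacent nodes share a bag, so their tops are comparable under $\preceq$. By induction along the path, it has a node $v$ with $\tp(v)\preceq\tp(v')$ for all its nodes $v'$. The path thus lies in $V_i$ for $i=\tp(v)$. If $V_i$ contained a node of $Y$, then $v$ would be in $Y$ as well. This proves the claim.

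Hence $\Reach(G'-Y)=\Reach(G-Y)$ is $\FO$-definable. Corollary~\ref{cor:putback} and Lemma~\ref{lem:delay} complete the proof.
\end{proof}

\section{Conclusion}

Both main theorems of \cite{DKMTVZ20} follow from a pipelined precomputation and from products of small matrices. For directed graphs, the only task specific to a graph class is to prepare for the removal of a small set of nodes. Non-zero circulation weights accomplish this with parity quantifiers, and a shallow tree decomposition accomplishes it without them.

Our proof produces no isolating weights for the current graph, so it does not replace the constructions for distances and matchings in \cite{DGJMST22}. It also leaves open whether reachability on arbitrary directed graphs is in $\DynFO$, or in $\DynFOM$, under changes of polylogarithmic size. By Corollary~\ref{cor:putback} and Lemma~\ref{lem:delay}, it would suffice to define $\Reach(G-X)$ for small $X$ from data precomputed for $G$ in $\AC$.

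\end{document}
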